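\documentclass{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\cO{\mathcal{O}}
\newcommand\cH{\mathcal{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cR{\mathcal{R}}
\newcommand\cY{\mathcal{Y}}
\newcommand\db{\overline\partial}
\newcommand\adeg{\mathop{\widehat{\mathrm{deg}}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pp}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}

\title{L\"uck approximation and Faltings height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32L10; Secondary 14G40, 58J22}

\begin{abstract}
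We prove an analogue of L\"uck's approximation theorem for the cohomology of an
arbitrary vector bundle on a smooth projective variety, both defined over a number
field. It applies to the maximal torsion-free nilpotent covering of any class, with a
power saving in the error term. For curves it also applies to the maximal metabelian
covering.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a holomorphic vector bundle on a projective manifold $X$, and let
$X_N\to X$ be finite Galois coverings which converge to an infinite Galois covering
$\widetilde X$. Atiyah \cite{At} attached to the $L^2$-cohomology of $F$ on
$\widetilde X$ its von Neumann dimension $h^q_{(2)}(\widetilde X,F)$. An inequality
going back to Kazhdan \cite{Ka} says that
\[
\limsup_{N\to\infty}\frac{\dim H^q(X_N,F)}{\deg(X_N/X)}\le h^q_{(2)}(\widetilde X,F)
\]
(see also \cite{Y}, \cite{Ko}). The approximation problem asks whether the quotients on
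the left converge to the number on the right. In other words, is all $L^2$-cohomology
accounted for by algebraic cohomology classes on finite coverings?

For Betti numbers the answer is yes, by a theorem of L\"uck \cite{Lu}. Through the
Hodge decomposition this covers the bundles $F=\Omega^p_X$. The index theorem of
\cite{At} covers the bundles for which a vanishing theorem leaves cohomology in only
one degree. For a general bundle, the case treated in the literature is that of abelian
coverings; see Di Cerbo and Lombardi \cite{DL}. There the Fourier transform on the
Galois group turns the problem into one about a family of line bundles parametrized by
the dual torus, and the dimension of cohomology is constant outside an analytic subset.
This argument breaks down already for nilpotent groups of class two. The Fourier
transform along the center produces projectively flat bundles on the Albanese variety.
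Those with curvature of type $(1,1)$ are governed by the cohomological rank functions of
Jiang and Pareschi \cite{JP}, but the others are not holomorphic on that variety.

In this paper we solve the problem for the maximal torsion-free nilpotent covering of
every class and its natural finite levels, when $X$ and $F$ are defined over a number
field. Nothing else is assumed about $X$, $F$ or $q$. For curves we also treat the
maximal metabelian covering, whose group has exponential growth in genus at least two.
We do not solve the problem for arbitrary towers or for transcendental $X$ and $F$.

L\"uck's proof rests on the fact that the product of the nonzero eigenvalues of a
combinatorial Laplacian is an integer. Algebraic coefficients were handled in
\cite{DLMSY} by passing to Galois conjugates. The Dolbeault complex does not come with
such a combinatorial model, and our idea is to replace it by the lattice of regular
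differentials on a semistable curve. The role of integrality is played by Bost's lower
bound \cite{B2} for the Faltings height, which we use through his method of slopes
\cite{B1}. Wild ramification makes the resulting estimate weaker than L\"uck's, by a
factor which is the logarithm of the exponent of the Galois group. This loss is
recovered on the analytic side. As in \cite{DM}, we cut $L^2$-sections off along the
boundary of a F\o lner set. We first make them vanish to high order there, so that the
error is exponentially small.

\subsection*{Organization}

The results are stated in Section 1. In Section 2 we reduce them to a question about
the kernel of an explicit matrix attached to a covering of a curve.

Section 3 is arithmetic: it shows that this matrix has few small nonzero singular
values. Section 4 is analytic: it shows that $L^2$-sections produce many small singular
values. Section 5 contains the group theory needed for the two towers.

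\subsection*{Notation}

We regard $\Qb$ as a subfield of $\C$. Varieties are smooth, projective and connected,
and we identify them with their manifolds of complex points. We write $\pi=\pi_1(X)$.
For a quotient $\Gamma$ of $\pi$, $X_\Gamma\to X$ is the corresponding Galois covering.
Bundles and metrics are pulled back to coverings without change of notation.

We denote by $h^q_\Gamma(F)$ the von Neumann $\Gamma$-dimension of the space of harmonic
$L^2$-forms of type $(0,q)$ on $X_\Gamma$ with values in $F$. If $\Gamma$ is finite,
then $h^q_\Gamma(F)=\dim H^q(X_\Gamma,F)/|\Gamma|$. If $\{s_j\}$ is an orthonormal basis
of the space of holomorphic $L^2$-sections, then $b_\Gamma=\sum|s_j|^2$ descends to $X$,
and
\[
h^0_\Gamma(F)=\int_Xb_\Gamma .
\]
By the mean value inequality, $b_\Gamma$ is bounded independently of $\Gamma$.

Quotients $G_N$ of $\pi$ \textit{converge} to $\Gamma$ if, for each $\gamma\in\pi$ and
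all large $N$, $\gamma$ is trivial in $G_N$ exactly when it is trivial in $\Gamma$.

The letter $C$ stands for positive constants which may change from line to line. They
never depend on the coverings.

\section{Main results}

\subsection{}

Let $X$ be a variety and $F$ a vector bundle on $X$, both defined over $\Qb$. Fix
$c\ge1$. Let $\Gamma$ be the largest torsion-free nilpotent quotient of $\pi$ of class
at most $c$. Denote by $\Gamma^N$ the subgroup generated by all $N$-th powers. The
group $\Gamma_N:=\Gamma/\Gamma^N$ is finite. For $c=1$, the covering $X_{\Gamma_N}$ is
induced by multiplication by $N$ on the Albanese variety.

\begin{Th}\label{ThNil}
There is a constant $C$ such that for all $q$ and all $N\ge2$
\[
\left|\frac{\dim H^q(X_{\Gamma_N},F)}{|\Gamma_N|}-h^q_\Gamma(F)\right|
\le C\,N^{-1/(2c)}\log N .
\]
\end{Th}

\begin{Co}\label{Cor}
(i) If $F$ has a nonzero holomorphic $L^2$-section on $X_\Gamma$, then it has a nonzero
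algebraic section on $X_{\Gamma_N}$ for every large $N$.

(ii) For fixed $c$, the number $h^q_\Gamma(F)$ does not change when $(X,F)$ is replaced
by a conjugate under $\Gal(\Qb/\Q)$.

(iii) If $\pi$ is virtually solvable, then there is a tower of finite Galois coverings,
converging to the universal covering of $X$, along which the normalized dimensions of
cohomology of every vector bundle defined over $\Qb$ converge to the $L^2$-dimensions.
\end{Co}

Varieties whose fundamental group is nilpotent but not virtually abelian were
constructed in \cite{Ca} and \cite{CT}.

\subsection{}

Now suppose that $X$ is a curve of genus $g\ge1$. Take the maximal abelian covering of
$X$ of exponent $N$, and then its maximal abelian covering of exponent $N^{2g+3}$. Let
$G_N$ be the Galois group of the composition.

\begin{Th}\label{ThMet}
Let $\pi/\pi''$ be the largest metabelian quotient of $\pi$. For every vector bundle $F$
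defined over $\Qb$, the numbers $h^q_{G_N}(F)$ converge to $h^q_{\pi/\pi''}(F)$.
\end{Th}

\subsection{}

Both theorems follow from an inequality which compares two coverings having a large
piece in common.

Let $S\subset\pi$ be a finite symmetric generating set containing $1$, and let $\Gamma$
and $G$ now be any two quotients of $\pi$. We say that a nonempty finite set
$\Phi\subset\pi$ is \textit{admissible} if two elements of $\Phi S$ have the same image
in $\Gamma$ exactly when they have the same image in $G$. Let $\overline\Phi$ be the
image of $\Phi$ in $\Gamma$. Set
\[
\partial\overline\Phi:=\{\gamma\in\overline\Phi:\gamma S\not\subset\overline\Phi\},
\qquad \iota(\Phi):=|\partial\overline\Phi|/|\overline\Phi| .
\]

If $G$ is finite and solvable, consider its normal series with abelian factors. Let
$e(G)$ be the least possible product of the exponents of the factors, and set
$\lambda(G):=1+\log e(G)$.

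\begin{Th}\label{ThCmp}
Let $X$ and $F$ be defined over a number field $K\subset\C$, and fix $q$. There are a set
$S$ as above and a constant $C$ with the following property. Let $\Gamma$ be any
quotient of $\pi$, and let $G$ be a finite solvable quotient such that the covering
$X_G\to X$ is defined over $K$. Then for every admissible $\Phi$
\[
h^q_G(F)\ge h^q_\Gamma(F)-C\sqrt{\iota(\Phi)\,\lambda(G)} .
\]
\end{Th}

\begin{Rem}
We do not require the action of $G$ to be defined over $K$. It is essential for our
proof, however, that one field $K$ serves for the whole tower. This is why we consider
maximal nilpotent quotients rather than arbitrary ones.
\end{Rem}

\section{Reduction to a matrix}

\subsection{Reduction to curves}

We use the $L^2$-cohomology of coherent sheaves constructed by Campana and Demailly
\cite{CD} and by Eyssidieux \cite{E}. For a vector bundle it is the unreduced
$L^2$-Dolbeault cohomology, and its dimension is $h^q_\Gamma$. It is compatible with
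closed embeddings. A short exact sequence of sheaves gives a long exact sequence, on
which the dimension is additive. Finally, $\sum(-1)^qh^q_\Gamma(F)=\chi(X,F)$.

Let $A$ be an ample line bundle and $m$ a large integer. The Bochner--Kodaira--Nakano
inequality shows that the $L^2$-cohomology of $F\otimes A^m$ vanishes in degrees $q>0$,
and that of $F\otimes A^{-m}$ vanishes in degrees $q<\dim X$. This uses only a pointwise
condition on the curvature, so the same $m$ works for all coverings.

\begin{Lm}\label{LmCurve}
Given $X$, $F$ and $q$, there are a curve $T\subset X$ and a vector bundle $E$ on $T$,
both defined over $\Qb$, and an integer $a$, such that $\pi_1(T)\to\pi$ is surjective and
\[
h^q_\Gamma(F)=h^0_\Gamma(E)-a
\]
for every quotient $\Gamma$ of $\pi$.
\end{Lm}

\begin{proof}
For large $m$ there is an exact sequence of vector bundles
$0\to F\to P\to F'\to0$, where $P$ is a direct sum of copies of $A^m$. Then
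\[
h^1_\Gamma(F)=h^0_\Gamma(F\oplus F')-\chi(X,P),\qquad
h^q_\Gamma(F)=h^{q-1}_\Gamma(F')\quad(q\ge2).
\]
So we may assume that $q=0$. If $\dim X\ge2$, choose a smooth divisor $X_1\in|A^m|$
defined over $\Qb$, with $m$ large. The $L^2$-cohomology of $F(-X_1)$ vanishes in
degrees $0$ and $1$, hence $h^0_\Gamma(F)=h^0_\Gamma(F|_{X_1})$. By the Lefschetz
theorem, $X_1$ is connected and $\pi_1(X_1)\to\pi$ is surjective. We conclude by
induction on the dimension.
\end{proof}

We fix $T$ and $E$ until the end of Section 4. If $T$ has genus zero, then $\pi$ is
trivial and there is nothing to prove. So we assume that the genus is positive.

\subsection{Evaluation maps}\label{SecEv}

Choose a line bundle $A$ on $T$ of large degree, and a section of $A^2$ with reduced
zero divisor $B$. They define a ramified double covering $f:T'\to T$, where $T'$ has
genus at least two, and
\[
f_*\Omega_{T'}=\Omega_T\oplus(\Omega_T\otimes A).
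\]
Here a section $s$ of $\Omega_T\otimes A$ corresponds to the form $f^*s/w$, where $w$ is
the tautological section of $f^*A$.

Since $E^\vee\otimes\Omega_T\otimes A$ is globally generated, $E$ is a subbundle of
$P:=(\Omega_T\otimes A)^{\oplus r}$ for some $r$. Set
\[
P':=(f_*\Omega_{T'})^{\oplus r}\supset P,\qquad Q:=P'/E .
\]
Embed $P'\oplus Q$ into a direct sum of copies of one line bundle. Choose a finite set
$\Sigma\subset T\setminus B$ whose cardinality exceeds the degree of that line bundle.
Then on any finite unramified covering of $T$, a section of $P'$ or of $Q$ which
vanishes over $\Sigma$ is zero.

Choose a basis of $Q_x$ for each $x\in\Sigma$. For each point of $f^{-1}(\Sigma)$ choose
a rational function $t$ on $T'$ which is a local parameter there. The differentials $dt$
give bases of the fibers $P'_x$. We make all these choices over $\Qb$. We then enlarge
$K$, once and for all, so that $T$, $E$, all the data above, and all the points of
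$f^{-1}(\Sigma)$ are defined over $K$.

Let $G$ be as in Theorem \ref{ThCmp}. Write $d=|G|$, $e=e(G)$, $\lambda=\lambda(G)$, and
\[
Y:=T\times_XX_G,\qquad Y':=T'\times_XX_G .
\]
These curves are defined over $K$. The curve $Y$ is connected by Lemma \ref{LmCurve},
and $Y'$ is connected because it is a ramified double covering of $Y$. Set
\[
V:=H^0(Y,P')=H^0(Y',\Omega_{Y'})^{\oplus r}.
\]
Then $\dim V\le Cd$. Let $\ev$ be the map which evaluates an element of $V$ at all points
of $Y$ lying over $\Sigma$. Let $\mu$ be the composition of $\ev$ with the projections
$P'_x\to Q_x$. The targets of both maps are coordinate spaces. By the choice of $\Sigma$,
\begin{equation}\label{ker}
\ker\ev=0,\qquad \ker\mu=H^0(Y,E).
\end{equation}

We give the coordinate spaces their standard Hermitian norms. We give $V$ the norm
$\|\cdot\|_V$ defined on each summand by
$\frac{\sqrt{-1}}2\int_{Y'}\alpha\wedge\overline\alpha$. Apply the mean value inequality
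on the lifts of fixed disjoint discs around the points of $f^{-1}(\Sigma)$. It gives
\begin{equation}\label{arch}
\|\ev\|\le C,\qquad\|\mu\|\le C .
\end{equation}
The same bounds hold for each of the finitely many other embeddings of $K$ into $\C$.

\section{Small singular values}

\subsection{Hermitian lattices}

Let $L$ be a number field. A \textit{Hermitian lattice} is a finitely generated
projective $\cO_L$-module $\Lambda$ with a Hermitian norm on $\Lambda\otimes_\sigma\C$
for each $\sigma:L\to\C$, compatible with complex conjugation. We write $\adeg\Lambda$
for its Arakelov degree divided by $[L:\Q]$. If $\Lambda_0\subset\Lambda$ is saturated,
then $\adeg\Lambda=\adeg\Lambda_0+\adeg(\Lambda/\Lambda_0)$ for the induced and quotient
norms.

For a place $v$ over a prime $p$ we normalize the absolute value by $|p|_v=1/p$. Let
$\phi:\Lambda\otimes L\to L^M$ be a linear map. Denote by $\|\phi\|_v$ its norm with
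respect to the lattices $\Lambda$ and $\cO_L^M$, and set
\[
h_{\mathrm{fin}}(\phi):=\frac1{[L:\Q]}\sum_{v\nmid\infty}[L_v:\Q_p]\log^+\|\phi\|_v .
\]
If $\phi$ is injective and $k=\rk\Lambda$, then the product formula applied to a nonzero
maximal minor gives the slope inequality
\begin{equation}\label{slope}
\adeg\Lambda\le k\,h_{\mathrm{fin}}(\phi)
+\frac1{[L:\Q]}\sum_\sigma\log\|{\textstyle\bigwedge^k}\phi_\sigma\| .
\end{equation}

Now choose a finite extension $L$ of $K$ such that $Y'$ has a semistable model $\cY$ over
$\cO_L$ and all points of $Y'$ over $\Sigma$ are $L$-rational. The field $L$ depends on
$G$, but it will not enter the estimates. The module $H^0(\cY,\omega_{\cY/\cO_L})$ does
not depend on the semistable model, and it commutes with extensions of $L$. Equip it
with the $L^2$-norms. Its degree is the stable Faltings height of the Jacobian of $Y'$,
up to a normalizing multiple of the genus.

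We need the following theorem of Bost \cite{B2}; a proof is given in the appendix of
\cite{GR}. \textit{The stable Faltings height of an abelian variety of dimension $g$ over
$\Qb$ is at least $-\kappa g$, where $\kappa$ is an absolute constant.} For
$\Lambda:=H^0(\cY,\omega_{\cY/\cO_L})^{\oplus r}$ it yields
\begin{equation}\label{bost}
\adeg\Lambda\ge-Cd .
\end{equation}

\subsection{Finite places}

The next lemma is an elementary instance of the estimates for $p$-adic radii of
convergence of algebraic functions (cf.\ \cite{DR}).

\begin{Lm}\label{LmDisc}
Let $\varphi$ be an analytic map from the disc $|t|<\rho$ over $\C_p$ to $T'$. Then every
point of $Y'$ over $\varphi(0)$ extends to a lift of $\varphi$ on the disc
$|t|<\rho\,|e|_p^2$.
\end{Lm}

\begin{proof}
The covering $Y'\to T'$ is a composition of abelian \'etale coverings, and the product of
their exponents is $e$. Each of them is a fiber product of cyclic coverings. So it is
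enough to show that a cyclic \'etale covering of degree $n$ of a closed disc
$|t|\le\rho'$ splits over $|t|<\rho'|n|_p^2$.

Line bundles on a closed disc are trivial. By Kummer theory, the covering is therefore
obtained by extracting an $n$-th root of a unit. Up to a constant factor this unit is
$1+u$, where $u(0)=0$ and $|u|<1$. Hence $|u(t)|\le|t|/\rho'$. If $p\nmid n$, the
binomial series for $(1+u)^{1/n}$ converges for $|u|<1$. If $p\mid n$, it converges for
$|u|<|n|_p\,|p|_p^{1/(p-1)}$. In both cases it converges for $|u|<|n|_p^2$.
\end{proof}

\begin{Lm}\label{LmFin}
$h_{\mathrm{fin}}(\ev)\le C\lambda$ and $h_{\mathrm{fin}}(\mu)\le C\lambda$.
\end{Lm}

\begin{proof}
Consider a point of $f^{-1}(\Sigma)$ with its local parameter $t$. There are numbers
$\rho_p\in(0,1]$, equal to $1$ for almost all $p$, such that at every place over $p$ the
local inverse of $t$ is an analytic map from the disc $|t|<\rho_p$ to $T'$. Indeed, such
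a disc exists at every place by the implicit function theorem. At almost all places $t$
is \'etale at the reduction of our point on a fixed model of $T'$, and then the radius
$1$ will do. These numbers do not depend on $G$.

Let $y\in Y'(L)$ lie over our point, let $v$ be a place of $L$ over $p$, and let
$\alpha\in H^0(\cY,\omega_{\cY/\cO_L})$. Take $a\in\overline L_v$ with
$0<|a|<\rho_p|e|_p^2$. By Lemma \ref{LmDisc}, the closed disc $|t|\le|a|$ embeds into
$Y'$ with center $y$. The supremum norm on this disc defines a valuation on
$\overline L_v(Y')$. Its residue field is the field of rational functions in the
reduction of $t/a$.

After a finite extension of $L_v$, this valuation corresponds to a component of the
special fiber of some model of $Y'$. We may take this model to be semistable, since
every model is dominated by a semistable one after a finite extension \cite{Li}. At the
generic point of the component the model is smooth, and $d(t/a)$ generates the dualizing
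sheaf. So the analytic function $\alpha/d(t/a)$ has supremum norm at most $1$ on the
disc. Evaluating at the center and letting $|a|$ tend to $\rho_p|e|_p^2$, we get
\[
\Big|\frac{\alpha}{dt}(y)\Big|_v\le\rho_p^{-1}|e|_p^{-2}.
\]
Summation over $v$ gives $h_{\mathrm{fin}}(\ev)\le C+2\log e$. Finally, $\mu$ is the
composition of $\ev$ with a block diagonal matrix. Its blocks belong to a fixed finite
set of matrices over $K$, so the second bound follows from the first.
\end{proof}

\subsection{The arithmetic estimate}

\begin{Pp}\label{PpAr}
For $0<\delta<1$, the number of singular values of $\mu$ in the interval $(0,\delta]$ is
at most $Cd\lambda/\log(1/\delta)$.
\end{Pp}

\begin{proof}
Let $\Lambda_0=\Lambda\cap\ker\mu$. Apply (\ref{slope}) to the restriction of $\ev$ to
$\Lambda_0$. By (\ref{arch}) and Lemma \ref{LmFin}, $\adeg\Lambda_0\le Cd\lambda$.
Together with (\ref{bost}), this gives $\adeg(\Lambda/\Lambda_0)\ge-Cd\lambda$.

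Now apply (\ref{slope}) to the injective map induced by $\mu$ on $\Lambda/\Lambda_0$.
Denoting by $\det'\mu_\sigma$ the product of the nonzero singular values of $\mu_\sigma$,
we obtain
\[
\frac1{[L:\Q]}\sum_{\sigma:L\to\C}\log{\det}'\mu_\sigma\ge-Cd\lambda .
\]
By (\ref{arch}), each term $\log\det'\mu_\sigma$ is at most $Cd$.

Suppose that $\sigma$ extends the inclusion $K\subset\C$. Since the covering $Y'\to T'$
and the chosen bases are defined over $K$, the map $\mu_\sigma$ coincides with the
original complex map $\mu$ up to a permutation of coordinates in the target. Such
$\sigma$ make up the proportion $1/[K:\Q]$ of all embeddings. Hence
$\log\det'\mu\ge-Cd\lambda$. There are at most $Cd$ singular values, and each is at most
$C$. The proposition follows.
\end{proof}

\section{Almost holomorphic sections}

\subsection{Cutting off}

Give $T$ a metric of constant curvature, scaled to have diameter $1$. Give $A$ a metric
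of positive curvature, $P$ and $E$ the induced metrics, and $Q$ any metric. Let $o$ be a
base point on the universal covering $\widetilde T$; we use the same letter for its
images. Let $\widetilde S\subset\pi_1(T)$ consist of the elements which move $o$ by a
distance at most $10$. The set $S$ of Theorem \ref{ThCmp} is the image of $\widetilde S$
in $\pi$.

Balls around $o$ in $\widetilde T$ are concentric discs, and $E$ is holomorphically
trivial on $\widetilde T$. By the Schwarz lemma there is $\theta\in(0,1)$ such that
\begin{equation}\label{schwarz}
\int_{B(o,2)}|s|^2\le C\theta^{2m}\int_{B(o,3)}|s|^2
\end{equation}
for every holomorphic section $s$ of $E$ vanishing to order $m$ at $o$. The projection of
$B(o,3)$ to $T$ has bounded multiplicity. So (\ref{schwarz}) holds on every covering
$T_\Gamma$, around every point $\gamma o$, with a constant independent of $\Gamma$ and
$m$.

\begin{Pp}\label{PpAn}
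Let $\Phi$ be admissible for $\Gamma$ and $G$, and set $\iota=\iota(\Phi)$. For every
$m\ge1$ there is a space $W$ of smooth sections of $E$ on $Y$ such that
\[
\dim W\ge d\,\big(h^0_\Gamma(E)-Cm\iota\big),\qquad
\|\db u\|\le\theta^m\|u\|\quad\text{for all }u\in W .
\]
\end{Pp}

\begin{proof}
Fix a smooth function $\ge0$ on $\widetilde T$, supported in $B(o,2)$, whose translates
add up to $1$. Let $\psi$ be its direct image on $T_\Gamma$, and set
$\chi:=\sum_{\gamma\in\overline\Phi}\gamma\psi$. Then $0\le\chi\le1$ and $|d\chi|\le C$.
If $\gamma\in\overline\Phi\setminus\partial\overline\Phi$, then $\chi=1$ on
$B(\gamma o,2)$. Hence $d\chi$ is supported in the union of the balls $B(\gamma o,2)$
with $\gamma\in\partial\overline\Phi$.

Let $\cH$ be the space of holomorphic $L^2$-sections of $E$ on $T_\Gamma$ which vanish to
order $m$ at all points $\gamma o$ with $\gamma\in\partial\overline\Phi$. Let $\{s_j\}$
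be an orthonormal basis of $\cH$, and set $b=\sum|s_j|^2$. Then $b\le b_\Gamma$. The
integral of $b_\Gamma-b$ over $T_\Gamma$ is the codimension of $\cH$, which is at most
$Cm|\partial\overline\Phi|$. Also, $\chi^2$ is at least the sum of the functions
$\gamma\psi$ over $\gamma\in\overline\Phi\setminus\partial\overline\Phi$, and
$\int\psi\,b_\Gamma=h^0_\Gamma(E)\le C$. Therefore
\begin{equation}\label{mass}
\sum_j\|\chi s_j\|^2\ge|\overline\Phi|\,\big(h^0_\Gamma(E)-Cm\iota\big).
\end{equation}
By (\ref{schwarz}) and the boundedness of $b_\Gamma$,
\begin{equation}\label{energy}
\sum_j\|\db(\chi s_j)\|^2\le C\theta^{2m}\sum_{\gamma\in\partial\overline\Phi}
\int_{B(\gamma o,3)}b\le C\theta^{2m}\iota\,|\overline\Phi| .
\end{equation}

Next we move these sections to $Y$. Lift the elements of $\Phi$ to $\pi_1(T)$, and let
$\widetilde U\subset\widetilde T$ be the union of the balls $B(\gamma o,3)$ over these
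lifts. Suppose that $\eta\in\pi_1(T)$ takes one point of $\widetilde U$ to another. Then
$\eta\gamma\in\gamma'\widetilde S$ for two of the lifts $\gamma,\gamma'$. By
admissibility, $\eta$ is trivial in $\Gamma$ exactly when it is trivial in $G$. So the
images of $\widetilde U$ in $T_\Gamma$ and in $Y$ are isomorphic over $T$. The first image
contains the support of $\chi$. Thus we may regard $\chi$ as a function on $Y$, and the
$\chi s_j$ as sections on $Y$.

Consider the nonnegative operator on $L^2(Y,E)$ given by
\[
\cA u:=\frac1{|\overline\Phi|}\sum_{g\in G}\sum_j
\langle u,g(\chi s_j)\rangle\,g(\chi s_j).
\]
The sum of the values of $\chi$ on each fiber over $T$ equals $|\overline\Phi|$, so
$\sum_g(g\chi)^2\le|\overline\Phi|$. Bessel's inequality on $T_\Gamma$ now gives
\[
\langle\cA u,u\rangle\le\frac1{|\overline\Phi|}\sum_g\|(g\chi)u\|^2\le\|u\|^2 .
\]

Let $W$ be the sum of the eigenspaces of $\db^*\db$ on $Y$ with eigenvalues at most
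$\theta^{2m}$, and let $\Pi$ be the orthogonal projection onto $W$. Every smooth section
$u$ satisfies $\|u-\Pi u\|\le\theta^{-m}\|\db u\|$. So (\ref{energy}) implies
$\tr((1-\Pi)\cA)\le C\iota d$. Since $0\le\cA\le1$, we get from (\ref{mass})
\[
\dim W\ge\tr(\Pi\cA)\ge\tr\cA-C\iota d\ge d\,\big(h^0_\Gamma(E)-Cm\iota\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{ThCmp}}

By Lemma \ref{LmCurve}, it is enough to prove the inequality for the numbers $h^0(E)$.

Take $u\in W$ and regard it as a section of $P$. Let $s$ be its orthogonal projection to
$H^0(Y,P)\subset V$. Since $A$ has positive curvature, H\"ormander's estimate holds for
$\Omega_T\otimes A$ on all coverings with the same constant. Hence
\[
\|u-s\|\le C\|\db u\|\le C\theta^m\|u\| .
\]
Choose $m_0$ so that $C\theta^m\le1/2$ for $m\ge m_0$. For such $m$ the linear map
$u\mapsto s$ is injective, and $\|u\|\le2\|s\|$. Moreover, $\|s\|\le C\|s\|_V$, because the
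tautological section $w$ of Section \ref{SecEv} is bounded.

The image of $s$ in $Q$ is holomorphic, and it equals the image of $s-u$. By the mean
value inequality,
\[
|\mu(s)|\le C\|s-u\|\le C\theta^m\|s\|_V .
\]
After increasing $m_0$, we may assume that the right-hand side is at most
$\theta^{m/2}\|s\|_V$. So at least $\dim W$ of the eigenvalues of $(\mu^*\mu)^{1/2}$ lie
in $[0,\theta^{m/2}]$. By Proposition \ref{PpAr}, at most $Cd\lambda/m$ of them are
nonzero. In view of (\ref{ker}) and Proposition \ref{PpAn},
\[
h^0_G(E)=\frac{\dim\ker\mu}d\ge h^0_\Gamma(E)-Cm\iota-\frac{C\lambda}m
\qquad(m\ge m_0).
\]
If $\iota=0$, let $m\to\infty$. Otherwise take $m=m_0\lceil\sqrt{\lambda/\iota}\,\rceil$
and recall that $\iota\le1\le\lambda$. \qed

\subsection{Kazhdan's inequality}

For completeness, we prove the opposite inequality in the form we need.

\begin{Lm}\label{LmKa}
If finite quotients $G_N$ converge to $\Gamma$, then
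$\limsup h^q_{G_N}(F)\le h^q_\Gamma(F)$.
\end{Lm}

\begin{proof}
By Lemma \ref{LmCurve}, it is enough to consider $h^0(E)$. The value $b_\Gamma(x)$ is the
sum, over an orthonormal basis $\{\xi\}$ of $E_x$, of the maxima of
$|\langle s(x),\xi\rangle|^2$ over holomorphic sections $s$ on $T_\Gamma$ with
$\|s\|\le1$. The same is true for $G_N$. A ball of given radius in $T_\Gamma$ is
isomorphic over $T$ to the corresponding ball in $T_{G_N}$ when $N$ is large. So Montel's
theorem gives $\limsup b_{G_N}(x)\le b_\Gamma(x)$. These functions are uniformly bounded,
and it remains to integrate over $T$.
\end{proof}

\section{Nilpotent and metabelian coverings}

\subsection{Fields of definition}\label{SecField}

Let $K$ be a number field over which $X$, $F$ and a point of $X$ are defined. The \'etale
fundamental group of $X_K$ is then $\widehat\pi\rtimes\Gal(\Qb/K)$. If $H$ is an open
characteristic subgroup of $\widehat\pi$, then $H\rtimes\Gal(\Qb/K)$ defines a model over
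$K$ of the corresponding covering.

This applies directly to the groups $G_N$ of Theorem \ref{ThMet}. It also applies to the
groups $\Gamma_N$ of Theorem \ref{ThNil}. Indeed, let $\Gamma^+$ be the largest nilpotent
quotient of $\pi$ of class at most $c$. The kernel of
$\widehat{\Gamma^+}\to\widehat\Gamma$ is finite. The group $\widehat\Gamma$ is
torsion-free, since it is an iterated extension of copies of $\widehat\Z$. Hence
$\Gamma_N$ is obtained from $\widehat\pi$ by three canonical operations: take the largest
continuous quotient of class at most $c$, divide by torsion, and divide by the closed
subgroup generated by $N$-th powers.

\subsection{Proof of Theorem \ref{ThNil}}

Fix $q$, and let $S$ be given by Theorem \ref{ThCmp}. All the numbers $h^q$ are bounded
independently of the covering, so we may assume that $N$ is large.

Let $I$ be the augmentation ideal of $\Q\Gamma$, and let $\cR$ be the image of $\Z\Gamma$
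in $\Q\Gamma/I^{c+1}$. This ring is a free $\Z$-module of finite rank. By a theorem of
Jennings \cite{J}, the map $\Gamma\to\cR$ is injective. Write each generator as
$1+(s-1)$ and expand. We see that a word of length $R$ has coordinates $O(R^c)$ in $\cR$.
In particular, the number $v_R$ of elements in the image of $S^R$ in $\Gamma$ is bounded
by a polynomial in $R$.

On the other hand, $\gamma^N=\sum_{j\le c}\binom Nj(\gamma-1)^j$ is congruent to $1$
modulo $N/\gcd(N,c!)$. The same is then true for all elements of $\Gamma^N$. So there is
$\varepsilon>0$ such that, for $R=\lfloor\varepsilon N^{1/c}\rfloor$ and large $N$, no
nontrivial element of $\Gamma^N$ is represented by a word of length at most $2R+2$.

Choose $k$ with $1\le k\le R$ and $\log(v_k/v_{k-1})\le(\log v_R)/R$. Set $\Phi=S^k$. This
set is admissible for any two of the groups $\Gamma$, $\Gamma_N$, $\Gamma_{N^2}$, and
\[
\iota(\Phi)\le1-\frac{v_{k-1}}{v_k}\le CN^{-1/c}\log N .
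\]
The lower central series shows that $e(\Gamma_N)\le N^c$. Thus Theorem \ref{ThCmp} gives
\[
h^q_{\Gamma_N}(F)\ge h^q_\Gamma(F)-\delta_N,\qquad
h^q_{\Gamma_{N^2}}(F)\ge h^q_{\Gamma_N}(F)-\delta_N,
\]
where $\delta_N=CN^{-1/(2c)}\log N$. The first inequality is one half of the theorem.

For the other half, apply the second inequality to $N$, $N^2$, $N^4$, and so on. We have
$\delta_{N^2}\le\delta_N/2$ for large $N$, and the groups $\Gamma_{N^{2^j}}$ converge to
$\Gamma$. By Lemma \ref{LmKa},
\[
h^q_{\Gamma_N}(F)-2\delta_N\le\limsup_{j\to\infty}h^q_{\Gamma_{N^{2^j}}}(F)
\le h^q_\Gamma(F).
\]
This proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{Cor}]
A nonzero Hilbert $\Gamma$-module has positive dimension, which gives (i). By Section
\ref{SecField}, the coverings $X_{\Gamma_N}$ are determined by the \'etale fundamental
group, so their formation commutes with Galois conjugation. This gives (ii).

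A virtually solvable K\"ahler group is virtually nilpotent, by a theorem of Delzant
\cite{De}. So in (iii) the group $\pi$ has a torsion-free nilpotent normal subgroup
$\pi_0$ of finite index. The corresponding covering of $X$ is defined over $\Qb$. Apply
Theorem \ref{ThNil} to it, and take the tower given by the subgroups $\pi_0^{N!}$.
\end{proof}

\subsection{Proof of Theorem \ref{ThMet}}

Set $\Gamma=\pi/\pi''$ and $M=N^{2g+3}$. Give $X$ the usual cell structure with one
vertex, one face, and edges $a_i,b_i$. Let $X_\infty$ and $X_N$ be the coverings with
groups $\Z^{2g}$ and $(\Z/N)^{2g}$. Then $\pi'/\pi''=H_1(X_\infty,\Z)$. The cells of
$X_\infty$ over a given cell of $X$ are labelled by the points $h\in\Z^{2g}$. We write
$|h|$ for the maximum norm.

\begin{Lm}\label{LmCyc}
Let $N$ be large. Let $z$ be a cellular $1$-cycle on $X_\infty$ which is supported in the
cube $|h|\le N/4$ and has $\ell^1$-norm less than $M$. If the image of $z$ in
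$H_1(X_N,\Z/M)$ is zero, then $z$ is a boundary.
\end{Lm}

\begin{proof}
The group $H^1(X_N,\Z)$ is generated by cocycles with values in $\{0,\pm1\}$, namely by
the simple cycles of the dual graph. Their values on $z$ are divisible by $M$ and are
less than $M$ in absolute value. So the image of $z$ in $X_N$ is the boundary of an
integral $2$-chain $u$.

Regard $u$ as an element of the group ring of $(\Z/N)^{2g}$. The coefficients of its
boundary are $(1-b_i)u$ and $(a_i-1)u$. Hence $u$ is constant on the complement of the
cube, which is connected. After subtracting this constant, $u$ is supported in the cube.
It then lifts to a chain on $X_\infty$ with boundary $z$.
\end{proof}

The groups $G_N$ are quotients of $\Gamma$, and the lemma shows that they converge to
$\Gamma$. Also, $\lambda(G_N)\le C\log N$. By Theorem \ref{ThCmp} and Lemma \ref{LmKa}, it
suffices to find admissible sets with $\iota(\Phi)\le C(\log N)/N$.

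For $h\in\Z^{2g}$ let $\tau(h)\in\Gamma$ be the corresponding ordered product of powers of
the $a_i$ and $b_i$. For $s\in S$ let $\bar s$ be its image in $\Z^{2g}$. Consider the
elements
\[
\tau(h)\,s\,\tau(h+\bar s)^{-1}\in H_1(X_\infty,\Z),\qquad |h|\le N/5,\quad s\in S .
\]
There are at most $CN^{2g}$ of them. For large $N$ they are represented by cycles of norm
at most $CN$ supported in the cube $|h|\le N/4$. Let $D_k$ be the set of sums of at most
$k$ of these elements and their negatives. Then $\log|D_k|\le CN^{2g}\log(2k+1)$. So there
is $k$ with $1\le k\le N^{2g+1}$ and
\[
1-\frac{|D_{k-1}|}{|D_k|}\le\frac{C\log N}N .
\]

Let $\Phi\subset\pi$ be a lift of the set
$\overline\Phi=\{z\,\tau(h):z\in D_k,\ |h|\le N/5\}$. An element $z\,\tau(h)$ can lie in
$\partial\overline\Phi$ only if $z\notin D_{k-1}$ or $|h|>N/5-C$. This gives the required
bound for $\iota(\Phi)$.

It remains to check admissibility. Every element of $\overline\Phi S$ has the form
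$z\,\tau(h)$ with $z\in D_{k+1}$ and $|h|\le N/4$. Suppose that two such elements
$z\,\tau(h)$ and $z'\tau(h')$ have the same image in $G_N$. Then $h\equiv h'$ modulo $N$,
so $h=h'$. The class $z-z'$ is represented by a cycle supported in the cube, of norm at
most $CN^{2g+2}<M$. By Lemma \ref{LmCyc}, $z=z'$. \qed

\end{document}
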